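\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fm}{\mathfrak m}
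\newcommand{\sT}{\mathsf T}
\newcommand{\tW}{\widetilde W}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hX}{\widehat X}
\newcommand{\hA}{\widehat A}
\newcommand{\fd}{\mathrm{fd}}
\numberwithin{equation}{section}
\title[Multilinear forms for reductive groups]{On multilinear forms for mod \(p\) representations of reductive groups over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$, and take coefficients in any field of characteristic $p$. We determine the linear forms invariant under a pro-$p$ Iwahori subgroup on every finitely generated smooth representation of $G$ with a central character. They arise from homomorphisms to compactly induced representations, by completion over polynomial rings of Hecke operators. This gives a necessary and sufficient condition for such a representation to occur in a nonzero invariant multilinear form. We deduce that a tensor product of smooth representations of $G$ has no nonzero invariant linear form as soon as one factor is irreducible and of infinite dimension. That factor need not be admissible or have a central character.
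\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive $F$-group. Smooth complex representations of $G$ carry many invariant multilinear forms. Every irreducible representation is paired with its contragredient, and Prasad \cite{Prasad} determined when three irreducible representations of $\GL_2(F)$ have an invariant trilinear form, which is then unique up to a scalar.

In characteristic $p$ such forms are rare. Fan \cite[Corollary~1.4]{Fan} proved that a tensor product of smooth $\overline{\FF}_p$-representations of $\GL_2(\mathbb Q_p)$ has no nonzero invariant form if one factor is irreducible, admissible and infinite-dimensional. Liu, Wang and Yang \cite[Theorem~1.1]{LWY} extended this to $\GL_2(F)$ for finite $F/\mathbb Q_p$, assuming a central character in place of admissibility. For general $G$ the case of an admissible factor is known. Indeed, by an observation of Dospinescu recorded in \cite[\S3]{LWY}, it is enough that the factor has zero smooth dual. For irreducible admissible representations of infinite dimension this is due to Kohlhaase \cite[Proposition~3.9]{Koh} when $F$ has characteristic zero, to Abe--Henniart--Vign\'eras \cite[Theorem~6.4]{AHV} for all $F$, and to Henniart--Vign\'eras \cite[\S V.1]{HV} for all coefficient fields. However, irreducible smooth representations need not be admissible \cite{Le,GLS}, and Le and Singh \cite{LS} construct some that have no central character or no Hecke eigenvalue. We know of no earlier result covering the non-admissible ones outside the setting of \cite{LWY}.

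We prove the vanishing with no hypothesis on $G$, on $F$, or on the irreducible factor. From now on $\FF$ is an arbitrary field of characteristic $p$, and representations and tensor products are over $\FF$. If $\pi$ has finite length, $\pi^{\fd}$ denotes its largest finite-dimensional quotient.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $\pi_1,\dots,\pi_n$ be smooth representations of $G$, and let $H$ be an open subgroup of $G$, for instance $G$ itself. If some $\pi_j$ is irreducible and infinite-dimensional, then
\[
 \Hom_H(\pi_1\otimes\cdots\otimes\pi_n,\FF)=0.
\]
More generally, if $\pi_1$ has finite length, then every $H$-invariant linear form on $\pi_1\otimes\cdots\otimes\pi_n$ factors through $\pi_1^{\fd}\otimes\pi_2\otimes\cdots\otimes\pi_n$.
\end{theorem}

The proof uses no classification of irreducible representations. It comes from a formula for invariant linear forms that is valid far beyond the irreducible case.

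\medskip\noindent
\textbf{The Iwahori calculation.}
Let $I$ be a pro-$p$ Iwahori subgroup of $G$. Let $Z_0$ be the cocompact lattice in the center of $G$ defined in \S\ref{sec:iwahori}, and let $\zeta\colon Z_0\to\FF^\times$ be a character. Let $\Phi_1,\dots,\Phi_r$ be the irreducible components of the relative root system. For $J\subseteq\{1,\dots,r\}$, the root subgroups of the $\Phi_i$ with $i\in J$ generate a normal subgroup $G_J$. Extend $\zeta$ trivially to $IG_J$ and form the compact induction
\[
 X_J=\ind_{IZ_0G_J}^G\zeta .
\]
In \S\ref{subsec:central} we attach a central Hecke operator $z_\alpha$ to each simple root $\alpha$. The $z_\alpha$ with $\alpha\notin\bigcup_{i\in J}\Phi_i$ generate a polynomial ring $A_J$, which acts on $X_J$. Let $\hA_J$ be the power series ring in the same variables.

\begin{theorem}\label{thm:compute}
Let $\pi$ be a finitely generated smooth representation of $G$ on which $Z_0$ acts by $\zeta$. Each $\Hom_G(\pi,X_J)$ is a finitely generated torsion-free $A_J$-module, and
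\[
 \Hom_I(\pi,\FF)\simeq\bigoplus_{J\subseteq\{1,\dots,r\}}\hA_J\otimes_{A_J}\Hom_G(\pi,X_J).
\]
\end{theorem}

The left-hand side is the space of maps from $\pi$ to the smooth induction $\Ind_{IZ_0}^G\zeta$. Hecke operators of large length tend to zero on this representation, so the completion of the Hecke algebra along the length filtration acts on it. We compare this completion with the one defined by the $z_\alpha$, and find that $\Ind_{IZ_0}^G\zeta$ is the direct sum of the $\hA_J\otimes_{A_J}X_J$ (Theorem~\ref{thm:decomp}).

The structure theory of the Hecke algebra that we use is due to Vign\'eras \cite{Vig14,Vig16,Vig17}. The choice of an orientation adapted to a set of simple reflections, in Lemma~\ref{lem:filtration}, follows Ollivier's study of supersingular modules \cite{Oll}. The closest precursor of Theorem~\ref{thm:decomp} is a theorem of Ollivier and Schneider \cite{OS}. For split, simply connected, almost simple groups such that $I$ is a Poincar\'e group, they show that the top degree of the Iwahori--Hecke $\Ext$-algebra, which is dual to the completed Hecke algebra, is the sum of the trivial character and of supersingular modules.

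Unless $J=\{1,\dots,r\}$, the representation $X_J$ has no irreducible subrepresentation. This gives the following corollary.

\begin{corollary}\label{cor:intro}
Every infinite-dimensional irreducible smooth representation of $G$ has zero smooth dual.
\end{corollary}

\medskip\noindent
\textbf{Multilinear forms.}
Theorem~\ref{thm:main} follows from Corollary~\ref{cor:intro} and Dospinescu's observation. Its conclusion fails for finitely generated representations in general, and Theorem~\ref{thm:compute} says exactly when.

\begin{theorem}\label{thm:criterion}
Let $\pi$ be a finitely generated smooth representation of $G$ on which $Z_0$ acts by $\zeta$. The following are equivalent.
\begin{enumerate}
\item There are smooth representations $\pi_2,\dots,\pi_n$ with $\Hom_G(\pi\otimes\pi_2\otimes\cdots\otimes\pi_n,\FF)\neq0$.
\item $\Hom_G(\pi,X_J)\neq0$ for some $J$.
\end{enumerate}
If $r=1$, they hold if and only if $\pi$ has a nonzero finite-dimensional quotient or a nonzero homomorphism to $\ind_{IZ_0}^G\zeta$.
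\end{theorem}

The case $r=1$ includes $\GL_m(F)$ for all $m\ge2$. Neither hypothesis on $\pi$ can be omitted (Remark~\ref{rem:sharp}), and Theorem~\ref{thm:main} does not extend to $\Ext^1$ (Remark~\ref{rem:ext}). Our method concerns open subgroups only. It does not recover the vanishing results for tori of $\GL_2(F)$ in \cite[Theorem~1.2]{LWY} and \cite{WY}.

\bigskip

Section~\ref{sec:iwahori} studies the completed Hecke algebra and proves Theorem~\ref{thm:compute} and Corollary~\ref{cor:intro}. Section~\ref{sec:multilinear} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:criterion} and the examples showing their limits.

\section{Restriction to a pro-\texorpdfstring{$p$}{p} Iwahori subgroup}\label{sec:iwahori}

For the facts from Bruhat--Tits theory recalled here, see \cite[\S\S3--4]{Vig16} and \cite[\S\S2--3]{AHV}. Fix a uniformizer $\varpi$ of $F$ and a maximal split torus $\mathbf S$. Let $M$ and $N$ be the groups of $F$-points of its centralizer and normalizer, and put $W_0=N/M$. Let $\Phi=\Phi_1\sqcup\dots\sqcup\Phi_r$ be the relative root system, with base $\Delta=\Delta_1\sqcup\dots\sqcup\Delta_r$. Write $G_i=G_{\{i\}}$ and $G^+=G_1\cdots G_r$.

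Let $\cA$ be the apartment of $\mathbf S$ in the semisimple building, and let $\fC$ be an alcove of $\cA$. The building, $\cA$ and $\fC$ are products of $r$ factors. Each factor of $\fC$ is a simplex, and $G_j$ acts trivially on the $i$-th factor of the building for $j\ne i$. Let $I'$ be the Iwahori subgroup of $\fC$ and $I$ its pro-$p$ radical. Put
\[
 \tW=N/(M\cap I),\qquad \sT=(M\cap I')/(M\cap I).
\]
Then $G=\bigsqcup_{w\in\tW}IwI$, and $\sT$ is a finite abelian group of order prime to $p$. For $w\in\tW$, let $\ell_i(w)$ be the number of walls of the $i$-th factor that separate $\fC$ from $w\fC$, and put $\ell=\sum_i\ell_i$. The index $[IwI:I]$ is a power of $p$ and is at least $p^{\ell(w)}$.

The group $\Lambda=\{\mu(\varpi):\mu\in X_*(\mathbf S)\}$ embeds in $\tW$ as a normal subgroup of finite index. It acts on $\cA$ by translations, and $\tW$ acts on it through $W_0$. Let $Z_0\subseteq\Lambda$ be the subgroup acting trivially on $\cA$. It is central in $G$ and meets $IG^+$ trivially, and $\tW/Z_0$ has finitely many elements of each length.

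For each wall of $\fC$ in the $i$-th factor, fix a lift $s\in N\cap G_i$ of the corresponding reflection that is admissible in the sense of \cite[\S3.1]{AHV}. Let $S_i$ be the set of these lifts, also regarded as elements of $\tW$. Every $w\in\tW$ has a reduced expression $w=s_1\cdots s_nu$, with $s_j\in\bigcup_iS_i$, $n=\ell(w)$ and $\ell(u)=0$. In particular $IZ_0G^+$ has finite index in $G$. If $w$ comes from $N\cap G_i$, then all $s_j$ lie in $S_i$ and $u\in\sT$. The group $P_s$ generated by $I$ and $s$ is of the form
\[
 P_s=I\sT_s\sqcup I\sT_s sI
\]
for a subgroup $\sT_s\subseteq\sT$ normalized by $s$. The $P_s$ with $s\in S_i$ generate $IG_i$.

We use repeatedly that a nonzero smooth representation of $I$ has a nonzero fixed vector.

\subsection{The Hecke algebra and its completion}\label{subsec:hecke}

Fix $\zeta\colon Z_0\to\FF^\times$. Let $\hX=\Ind_{IZ_0}^G\zeta$ be the space of functions $f\colon G\to\FF$ that are right invariant under some open subgroup and satisfy $f(cug)=\zeta(c)f(g)$ for $c\in Z_0$ and $u\in I$. The group $G$ acts by right translation. Since $G_J$ is normal, a function is left $G_J$-invariant if and only if it is right $G_J$-invariant. The subrepresentation $X_J\subseteq\hX^{G_J}$ consists of the functions supported on finitely many cosets $IZ_0G_Jg$. Put $X=X_\emptyset$.

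The space $\cH=X^I$ is an algebra under convolution. Let $T_w\in\cH$ be the function supported on $IwIZ_0$ with $T_w(w)=1$. Then $T_{cw}=\zeta(c)^{-1}T_w$ for $c\in Z_0$, and the $T_w$ form a basis as $w$ runs over representatives of $\tW/Z_0$. The algebra $\cH$ acts on the left of $\hX$ by
\[
 (T_wf)(g)=\sum_{x\in IwI/I}f(x^{-1}g).
\]
This action commutes with $G$ and preserves each $X_J$. Put
\[
 e_s=|\sT_s|^{-1}\sum_{t\in\sT_s}T_t,\qquad T_s^*=T_s+e_s.
\]
The element $e_s$ is an idempotent commuting with $T_s$. In characteristic $p$ the relations of \cite[Theorem~2.2, Proposition~4.4]{Vig16} (see also \cite[\S3.1]{AHV}) read
\[
 T_wT_{w'}=T_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad T_s^2=-e_sT_s.
\]
They imply
\begin{equation}\label{eq:descent}
 T_wT_s=-T_we_s\quad\text{and}\quad T_wT_s^*=0\qquad\text{if }\ell(ws)<\ell(w),
\end{equation}
and similarly for left multiplication. Hence the span $\cF_i^n$ of the $T_w$ with $\ell_i(w)\ge n$ is a two-sided ideal. So is the span $\cF^n$ of the $T_w$ with $\ell(w)\ge n$, which has finite codimension. The ideal $\cF_i^1$ is generated by the $T_s$ with $s\in S_i$. The completed algebra
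\[
 \hH=\varprojlim_n\cH/\cF^n
\]
consists of all formal sums $\sum c_wT_w$, and we identify it with $\hX^I$.

\begin{lemma}\label{lem:long}
Let $K$ be a compact open subgroup of $G$ and let $g\in G$. If $p^{\ell(w)}>[I:I\cap gKg^{-1}]$, then $(T_wf)(g)=0$ for all $f\in\hX^K$.
\end{lemma}
\begin{proof}
Put $K'=I\cap gKg^{-1}$. The function $x\mapsto f(x^{-1}g)$ on $IwI/I$ is constant on $K'$-orbits. As $I$ is transitive on $IwI/I$, every $K'$-orbit has at least $[IwI:I]/[I:K']>1$ elements. Its size is a power of $p$, so it contributes zero to $(T_wf)(g)$.
\end{proof}

Give $\hX^K$ the topology of pointwise convergence, with $\FF$ discrete. It is a product of lines, hence linearly compact. Recall that a continuous linear map between linearly compact spaces has closed image. For $h=\sum c_wT_w\in\hH$ and $f\in\hX^K$, Lemma~\ref{lem:long} shows that $hf=\sum c_wT_wf$ converges, and that the resulting map $\hH\times\hX^K\to\hX^K$ is continuous. By continuity, $\hX$ is a left $\hH$-module, the action commutes with $G$, and on $\hX^I$ it is the multiplication of $\hH$.

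\subsection{Central elements}\label{subsec:central}

Let $D$ be a Weyl chamber in the vector space of translations of $\cA$. A crossing of a wall is \emph{$D$-positive} if it increases the roots that are constant on the wall and positive on $D$. Given a reduced expression $w=s_1\cdots s_nu$, put
\[
 E_D(w)=T'_1\cdots T'_nT_u,
\]
where $T'_j=T_{s_j}$ if the crossing from $s_1\cdots s_{j-1}\fC$ to $s_1\cdots s_j\fC$ is $D$-positive, and $T'_j=T^*_{s_j}$ otherwise.

\begin{proposition}[Vign\'eras]\label{prop:vigneras}
\hfill
\begin{enumerate}
\item $E_D(w)$ depends only on $w$ and $D$. For fixed $D$, these elements form a basis of $\cH$ as $w$ runs over representatives of $\tW/Z_0$.
\item Let $\lambda\in\Lambda$ and $w\in\tW$. Then $E_D(\lambda)E_D(w)=E_D(\lambda w)$ if $\ell(\lambda w)=\ell(\lambda)+\ell(w)$, and $E_D(\lambda)E_D(w)=0$ otherwise.
\item For $\mu\in\Lambda$, the sum $\sum_{\lambda\in W_0\mu}E_D(\lambda)$ is central in $\cH$ and independent of $D$.
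\end{enumerate}
\end{proposition}
\begin{proof}
For the full pro-$p$ Iwahori--Hecke algebra, (1) and (2) are in \cite[\S5, in particular Theorem~5.25]{Vig16}, and (3) is in \cite{Vig14}; see also \cite[\S5]{Vig17}. Our $\cH$ is the quotient of that algebra by the relations $T_c=\zeta(c)^{-1}$ for $c\in Z_0$.
\end{proof}

For $\beta\in\Phi$, let $n_\beta(w)$ be the number of walls of direction $\ker\beta$ crossed in going from $\fC$ to $w\fC$, with a plus sign if $\beta$ increases and a minus sign if it decreases. Then $\ell(w)$ is the sum of the $|n_\beta(w)|$ over the directions of walls. For $\lambda\in\Lambda$ we have $n_\beta(\lambda w)=n_\beta(\lambda)+n_\beta(w)$, and $n_\beta(\lambda)$ has the sign of $\beta$ on the translation vector of $\lambda$. Put
\[
 \tW_D=\{w\in\tW: n_\beta(w)\ge0\text{ for every root $\beta$ positive on }D\}.
\]
These sets have the following properties.
\begin{enumerate}
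\item[(a)] They cover $\tW$: if $x\in\fC$, $y\in w\fC$ and $y-x\in D$, then $w\in\tW_D$. Moreover $E_D(w)=T_w$ for $w\in\tW_D$.
\item[(b)] Let $\lambda\in\Lambda$ and $w\in\tW$. Both $\lambda$ and $w$ lie in $\tW_D$ if and only if $\lambda w\in\tW_D$ and $\ell(\lambda w)=\ell(\lambda)+\ell(w)$. Indeed, the lengths add exactly when $n_\beta(\lambda)n_\beta(w)\ge0$ for all $\beta$.
\item[(c)] Each orbit $W_0\mu\subseteq\Lambda$ has exactly one element in $\tW_D$, namely the one whose translation vector lies in the closure of $D$.
\end{enumerate}

For $\beta\in\Phi_i$, the element $\beta^\vee(\varpi)^2$ is the commutator of $\beta^\vee(\varpi)$ with a lift in $G_i$ of the reflection in $\beta$, so it lies in $G_i$. Hence for $\alpha\in\Delta_i$ we can choose $\nu_\alpha\in\Lambda\cap G_i$ whose translation vector is a positive multiple of the fundamental coweight dual to $\alpha$. Put
\[
 \mu_\alpha=\nu_\alpha^{|\sT|},\qquad z_\alpha=\sum_{\lambda\in W_0\mu_\alpha}E_D(\lambda).
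\]
Write $\mu_{\alpha,D}$ for the element of $W_0\mu_\alpha$ in $\tW_D$. The translation vectors of the $\mu_{\alpha,D}$, for $\alpha\in\Delta$, span the edges of $D$. Put
\[
 A_J=\FF[z_\alpha:\alpha\in\Delta_i,\ i\notin J],\qquad A=A_\emptyset .
\]

\begin{lemma}\label{lem:finite}
\hfill
\begin{enumerate}
\item The $z_\alpha$ are algebraically independent, and $\cH$ is a finitely generated torsion-free $A$-module.
\item Let $k\ge1$. If $\ell(w)$ is large enough, then $T_w\in z_\alpha^k\cF_i^1$ for some $i$ and some $\alpha\in\Delta_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $D$. The $\mu_{\alpha,D}$ form a basis of a free abelian group $\Lambda_D$, and $\Lambda_D\times Z_0$ has finite index in $\tW$. For $w\in\tW$, consider the set of $(k_\alpha)\in\mathbb Z^\Delta$ such that $\prod_\alpha\mu_{\alpha,D}^{k_\alpha}\,w\in\tW_D$. It is stable under addition of $\mathbb N^\Delta$. It is bounded below, as one sees from the $n_\beta$ with $\beta$ simple for $D$. So it has finitely many minimal elements. Consequently there is a finite set $R_D\subseteq\tW_D$ such that every element of $\tW_D$ can be written as
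\begin{equation}\label{eq:cone}
 c\prod_{\alpha\in\Delta}\mu_{\alpha,D}^{k_\alpha}\,w',\qquad c\in Z_0,\quad k_\alpha\ge0,\quad w'\in R_D.
\end{equation}

(1) Let $\cR$ be the quotient of $\FF[\tW]$ by the relations $c=\zeta(c)^{-1}$ for $c\in Z_0$, and let $\cR_D\subseteq\cR$ be the span of $\tW_D$. As $\cR$ is free over $\FF[\Lambda_D]$, the module $\cR_D$ is torsion-free over the polynomial ring $\FF[\mu_{\alpha,D}:\alpha\in\Delta]$. It is finitely generated by \eqref{eq:cone}. Fix a chamber $D_0$. Define $\pr_D\colon\cH\to\cR_D$ by sending $E_{D_0}(w)$ to $w$ if $w\in\tW_D$, and to $0$ otherwise. Proposition~\ref{prop:vigneras}, (b) and (c) give
\[
 \pr_D(z_\alpha h)=\mu_{\alpha,D}\pr_D(h)\qquad(h\in\cH).
\]
By (a), the map $(\pr_D)_D\colon\cH\to\bigoplus_D\cR_D$ is injective. Thus $\cH$ embeds in a finitely generated torsion-free module over the polynomial ring on $\Delta$, which proves (1).

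(2) Choose $D$ with $w\in\tW_D$. If $\ell(w)$ is large, \eqref{eq:cone} gives $w=\lambda^{k+1}w''$ with $w''\in\tW_D$ and $\lambda=\mu_{\alpha,D}$ for some $i$ and some $\alpha\in\Delta_i$. By (b), $T_w=T_\lambda^{k+1}T_{w''}$. Suppose that $\lambda'\in W_0\lambda$ satisfies $\ell(\lambda'\lambda)=\ell(\lambda')+\ell(\lambda)$. Then $\lambda'$ and $\lambda$ lie in a common $\tW_{D'}$ by (a) and (b), so $\lambda'=\lambda$ by (c). Since $T_\lambda=E_D(\lambda)$, Proposition~\ref{prop:vigneras} yields $z_\alpha T_\lambda=T_\lambda^2$. Therefore $T_w=z_\alpha^kT_\lambda T_{w''}$, and $T_\lambda\in\cF_i^1$.
\end{proof}

Put $e_i=\prod_{s\in S_i}e_s$. This is an idempotent because $\sT$ is abelian.

\begin{lemma}\label{lem:filtration}
Let $\alpha\in\Delta_i$. Then $z_\alpha\equiv e_i\pmod{\cF_i^1}$, and $z_\alpha\cF_i^n\subseteq\cF_i^{n+1}$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Modulo $\cF_i^1$ we have $T_s\equiv0$ and $T_s^*\equiv e_s$ for $s\in S_i$. Fix $D$. The orbit $W_0\mu_\alpha$ lies in $G_i$. For $\lambda$ in this orbit, $E_D(\lambda)\equiv0$ unless no crossing is $D$-positive, that is, unless $\lambda=\mu_{\alpha,-D}$. Write $\mu_{\alpha,-D}=\nu^{|\sT|}$ with $\nu\in W_0\nu_\alpha$, and take a reduced expression $\nu=s_1\cdots s_mt$ with $t\in\sT$. Every $s\in S_i$ occurs in it, since a proper subset of $S_i$ generates a finite group of motions of $\cA$. Hence $E_D(\nu)\equiv e_iT_t$, and
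\[
 z_\alpha\equiv E_D(\nu)^{|\sT|}\equiv(e_iT_t)^{|\sT|}=e_i .
\]

Now let $\ell_i(w)\ge1$, and put $S_w=\{s\in S_i:\ell(ws)<\ell(w)\}$. This set corresponds to the walls of the $i$-th factor of $\fC$ that separate $\fC$ from $w^{-1}\fC$. It is nonempty. It is not all of $S_i$, because no point lies beyond every wall of a simplex. For $s\in S_i$, let $\beta_s$ be a root that is constant on the wall of $s$ and increases from $\fC$ to $s\fC$. Up to a scalar there is exactly one linear relation among the $\beta_s$, and all its coefficients are positive. So there is a chamber $D$ on which $\beta_s$ is negative for $s\in S_w$ and positive for $s\in S_i\setminus S_w$.

Compute $z_\alpha$ with this $D$. For each $\lambda\in W_0\mu_\alpha$, the first factor of $E_D(\lambda)$ is either $T_s^*$ with $s\in S_w$, or $T_s$ with $s\in S_i\setminus S_w$. In the first case $T_wE_D(\lambda)=0$ by \eqref{eq:descent}. In the second case $T_wE_D(\lambda)\in T_{ws}\cH\subseteq\cF_i^{\ell_i(w)+1}$. Summing over $\lambda$ gives $z_\alpha T_w=T_wz_\alpha\in\cF_i^{\ell_i(w)+1}$.
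\end{proof}

\begin{lemma}\label{lem:idempotent}
For $\alpha\in\Delta_i$, the powers $z_\alpha^n$ converge in $\hH$ to a central idempotent $\epsilon_i$ that depends only on $i$. We have
\[
 z_\alpha\epsilon_i=\epsilon_i,\qquad \epsilon_i\cF_i^1=0,\qquad \epsilon_i\hX=\hX^{G_i}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:filtration}, $z_\alpha^nh\to0$ for every $h\in\cF_i^1$, and $\cF_i^1$ contains $z_\alpha^2-z_\alpha$ and $(1-e_s)z_\alpha$ for $s\in S_i$. So the limit $\epsilon=\lim z_\alpha^n$ exists. It is a central idempotent with $z_\alpha\epsilon=\epsilon$, $\epsilon\cF_i^1=0$ and $e_s\epsilon=\epsilon$.

It follows that $(e_s+e_sT_s)\epsilon=\epsilon$ for $s\in S_i$. The function $e_s+e_sT_s$ is constant on $P_s$ and supported on $P_sZ_0$, so it is left $P_s$-invariant. Hence every element of $\epsilon\hX$ is left invariant under these groups $P_s$, and therefore under $G_i$.

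Conversely, let $f\in\hX^{G_i}$ and $s\in S_i$. Since $P_s\subseteq IG_i$, we have $e_sf=f$ and $T_sf=[IsI:I]f=0$. As $\hX^{G_i}$ is an $\cH$-submodule, it is killed by $\cF_i^1$. Thus $z_\alpha f=e_if=f$, and so $\epsilon f=f$.

Finally, $\hH$ acts faithfully on $\hX$, so a central idempotent is determined by its image. Hence $\epsilon$ does not depend on $\alpha\in\Delta_i$.
\end{proof}

\subsection{Decomposition of the smooth induction}\label{subsec:decomp}

For $J\subseteq\{1,\dots,r\}$, put
\[
 \epsilon_J=\prod_{i\in J}\epsilon_i,\qquad \eta_J=\epsilon_J\prod_{i\notin J}(1-\epsilon_i),\qquad \cH_J=\epsilon_J\cH .
\]
The $\eta_J$ are orthogonal central idempotents with sum $1$, and $\epsilon_J\hX=\hX^{G_J}$. The $z_\alpha$ with $\alpha\in\Delta_i$ and $i\in J$ act as $1$ on $\cH_J$. So $\cH_J$ is a finite $A_J$-algebra by Lemma~\ref{lem:finite}.

\begin{lemma}\label{lem:XJ}
We have $X_J^I\subseteq\cH_J$. The $A_J$-module $X_J$ is torsion-free, and $X_J^K$ is finitely generated over $A_J$ for every open normal subgroup $K$ of $I$.
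\end{lemma}
\begin{proof}
For $h=\sum c_wT_w\in\hH$, let $\rho(h)$ be the partial sum over the $w$ with $\ell_i(w)=0$ for all $i\in J$. These $T_w$ span a subalgebra of $\cH$ containing $A_J$. The other $T_w$ span the ideal $\sum_{i\in J}\cF_i^1$. Hence $\rho$ is $A_J$-linear and $\epsilon_Jh=\epsilon_J\rho(h)$.

Let $f\in X_J^I$. It is supported on finitely many cosets $IZ_0G_Jg$. For $i\notin J$, the group $IZ_0G_J$ fixes the $i$-th factor of $\fC$, so $\ell_i$ is bounded on the support of $f$. Therefore $\rho(f)\in\cH$, and
\[
 f=\epsilon_Jf=\epsilon_J\rho(f)\in\cH_J .
\]
In particular $X_J^I$ is finitely generated over $A_J$. The same formula shows that $\rho$ embeds $X_J^I$ in $\cH$, so $X_J^I$ is torsion-free. The kernel on $X_J$ of a nonzero element of $A_J$ is then a subrepresentation without $I$-fixed vectors, and so it vanishes.

Let $\mathfrak a$ be the augmentation ideal of $\FF[I/K]$, which is nilpotent. The submodules $X_J^K[\mathfrak a^j]$ killed by $\mathfrak a^j$ form a finite filtration of $X_J^K$. The quotient $X_J^K[\mathfrak a^{j+1}]/X_J^K[\mathfrak a^j]$ embeds $A_J$-linearly in $\Hom_{\FF}(\mathfrak a^j,X_J^I)$. Since $A_J$ is noetherian, $X_J^K$ is finitely generated.
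\end{proof}

Let $\fm_J\subseteq A_J$ be the ideal generated by the variables $z_\alpha$, so that $\hA_J$ is the $\fm_J$-adic completion of $A_J$. For each variable $z_\alpha$ of $A_J$ we have $z_\alpha^n\eta_J\to0$. Hence $a\mapsto a\eta_J$ extends to a continuous homomorphism $\hA_J\to\eta_J\hH$, which we write in the same way. If $K$ is a compact open subgroup, then
\begin{equation}\label{eq:flat}
 (\hA_J\otimes_{A_J}X_J)^K=\hA_J\otimes_{A_J}X_J^K .
\end{equation}
Indeed, $\hA_J$ is flat over $A_J$, and $X_J$ is a union of submodules on which $K$ acts through a finite group.

\begin{theorem}\label{thm:decomp}
For every $J$, the map
\[
 \theta_J\colon\hA_J\otimes_{A_J}X_J\longrightarrow\eta_J\hX,\qquad a\otimes f\longmapsto(a\eta_J)f,
\]
is an isomorphism of smooth representations of $G$. Consequently
\[
 \Ind_{IZ_0}^G\zeta\simeq\bigoplus_J\hA_J\otimes_{A_J}X_J .
\]
\end{theorem}
\begin{proof}
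We begin with surjectivity. Let $K$ be an open normal subgroup of $I$, and let $f_1,\dots,f_m$ generate $X_J^K$ over $A_J$. The map
\[
 \hA_J^{\,m}\longrightarrow\hX^K,\qquad(a_j)\longmapsto\sum_j(a_j\eta_J)f_j,
\]
is continuous, so its image is closed. This image contains $\eta_JX_J^K$. Each double coset $IZ_0G_JgK$ is a finite union of cosets of $IZ_0G_J$, so $X_J^K$ is dense in $\epsilon_J\hX^K$. Therefore $\eta_JX_J^K$ is dense in $\eta_J\hX^K$, and the image is all of $\eta_J\hX^K$. As $K$ is arbitrary, $\theta_J$ is surjective.

Injectivity can be checked on $I$-fixed vectors. By \eqref{eq:flat}, Lemma~\ref{lem:XJ} and flatness, it suffices to show that the map $\theta\colon\hA_J\otimes_{A_J}\cH_J\to\hH$ given by the same formula is injective. Its source is the $\fm_J$-adic completion of $\cH_J$.

Fix $k\geq1$ and $\alpha\in\Delta_i$. Multiplication by $\epsilon_J$ kills $z_\alpha^k\cF_i^1$ if $i\in J$, and sends it into $\fm_J^k\cH_J$ if $i\notin J$. By Lemma~\ref{lem:finite}(2), we get $\epsilon_J\cF^n\subseteq\fm_J^k\cH_J$ for large $n$. Hence $h\mapsto\epsilon_Jh$ extends from $\cH$ to a continuous ring homomorphism
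\[
 \psi\colon\hH\longrightarrow\hA_J\otimes_{A_J}\cH_J .
\]
For $\alpha\in\Delta_i$, the element $\psi(\epsilon_i)=\lim_n\psi(z_\alpha)^n$ is $1$ if $i\in J$ and $0$ if $i\notin J$. Thus $\psi(\eta_J)=1$, and $\psi\theta(a\otimes\epsilon_Jh)=a\otimes\epsilon_Jh$ for $a\in A_J$ and $h\in\cH$. By continuity this holds for all $a\in\hA_J$. So $\psi$ is a left inverse of $\theta$.
\end{proof}

\subsection{Invariant linear forms}\label{subsec:forms}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Frobenius reciprocity and Theorem~\ref{thm:decomp} give
\[
 \Hom_I(\pi,\FF)\simeq\Hom_G(\pi,\hX)\simeq\bigoplus_J\Hom_G(\pi,\hA_J\otimes_{A_J}X_J).
\]
Fix $J$. Choose generators $v_1,\dots,v_m$ of $\pi$ and an open normal subgroup $K$ of $I$ fixing them. Let $R$ be the set of $\xi=(\xi_j)\in\FF[G]^m$ with $\sum_j\xi_jv_j=0$. For any smooth representation $Y$, the space $\Hom_G(\pi,Y)$ is the common kernel of the maps
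\[
 \ev_\xi\colon(Y^K)^m\longrightarrow Y,\qquad(y_j)\longmapsto\sum_j\xi_jy_j\qquad(\xi\in R).
\]

Take $Y=X_J$. The maps $\ev_\xi$ are $A_J$-linear, so $\Hom_G(\pi,X_J)$ is finitely generated and torsion-free by Lemma~\ref{lem:XJ}. Choose a finite set $R_0\subseteq R$ for which $L=\bigcap_{\xi\in R_0}\ker\ev_\xi$ has the least possible rank. For any $\xi\in R$, the module $\ev_\xi(L)$ has rank zero. It therefore vanishes, since $X_J$ is torsion-free. So $L=\Hom_G(\pi,X_J)$.

Now take $Y=\hA_J\otimes_{A_J}X_J$. By \eqref{eq:flat} and flatness, the common kernel of the $\ev_\xi$ with $\xi\in R_0$ is $\hA_J\otimes_{A_J}L$. This module is killed by every $\ev_\xi$ with $\xi\in R$, because $L$ is. Hence $\Hom_G(\pi,Y)=\hA_J\otimes_{A_J}L$.
\end{proof}

\begin{lemma}\label{lem:no-socle}
If $J\ne\{1,\dots,r\}$, then $X_J$ has no irreducible subrepresentation.
\end{lemma}
\begin{proof}
Suppose that $\pi\subseteq X_J$ is irreducible. Choose a variable $z_\alpha$ of $A_J$ and a nonzero $v\in\pi^I\subseteq\hH$. The element $v$ acts $G$-equivariantly on $\hX$, and $X$ is generated by the unit of $\cH$. Hence $vX\subseteq\pi$. As $z_\alpha$ is central,
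\[
 z_\alpha v=vz_\alpha\in\pi .
\]
Since $v$ generates $\pi$, the endomorphism $z_\alpha$ of $X_J$ preserves $\pi$. It is injective by Lemma~\ref{lem:XJ}. So it is bijective on $\pi$, and hence on $\pi^I$. This gives $v\in\bigcap_nz_\alpha^nX_J^I$. But $X_J^I$ is finitely generated and torsion-free over the polynomial ring $A_J$, so this intersection is zero by Krull's theorem.
\end{proof}

A linear form on a representation is \emph{smooth} if it is invariant under an open subgroup. The smooth forms make up the smooth dual. The next statement contains Corollary~\ref{cor:intro}.

\begin{corollary}\label{cor:irreducible}
Let $\pi$ be an irreducible smooth representation of $G$ with a nonzero smooth linear form. Then $G^+$ acts trivially on $\pi$, and $\pi$ is finite-dimensional.
\end{corollary}
\begin{proof}
The smooth dual has a nonzero $I$-fixed vector, so the space of coinvariants $\pi_I$ is nonzero. The image $B$ of $\FF[Z_0]$ in the division algebra $\End_G(\pi)$ is a central subring, and its fraction field $\FF'$ lies in $\End_G(\pi)$. Thus $\pi$ is an irreducible smooth representation over $\FF'$, on which $Z_0$ acts by a character $\zeta\colon Z_0\to\FF'^\times$. The group $\pi_I$ does not depend on the field of scalars, so $\pi$ has a nonzero $I$-invariant $\FF'$-linear form.

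Apply Theorem~\ref{thm:compute} over $\FF'$. It shows that $\pi$ embeds in some $X_J$, and Lemma~\ref{lem:no-socle} forces $J=\{1,\dots,r\}$. So $G^+$ acts trivially.

Let $v\in\pi$ be nonzero, fixed by an open subgroup $K$ of $I$. Since $KZ_0G^+$ has finite index in $G$, the space $\pi=\FF[G]v$ is a finitely generated $B$-module. It is a nonzero $\FF'$-vector space, so $\FF'$ is finite over $B$, and therefore $B=\FF'$. This field is a finitely generated $\FF$-algebra, hence finite over $\FF$ by the Nullstellensatz. Thus $\pi$ has finite dimension over $\FF$.
\end{proof}

\begin{corollary}\label{cor:finite-length}
If $\pi$ is a smooth representation of $G$ of finite length, then every smooth linear form on $\pi$ factors through $\pi^{\fd}$.
\end{corollary}
\begin{proof}
Let $\pi'$ be the quotient of $\pi$ by the common kernel of all smooth forms. We must show that $\pi'$ is finite-dimensional. Let $\tau\subseteq\pi'$ be a maximal finite-dimensional subrepresentation. Smooth forms separate the vectors of $\pi'$, so every linear form on a finite-dimensional subspace of $\pi'$ extends to a smooth form. Applying this to the subspaces $\tau+\FF v$, we see that smooth forms separate the vectors of $\pi'/\tau$. By Corollary~\ref{cor:irreducible}, any irreducible subrepresentation of $\pi'/\tau$ is finite-dimensional. The maximality of $\tau$ then gives $\pi'=\tau$.
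\end{proof}

\section{Application to multilinear forms}\label{sec:multilinear}

The following lemma is Dospinescu's observation from \cite[\S3]{LWY}.

\begin{lemma}\label{lem:partial}
Let $\pi_1,\dots,\pi_n$ be smooth representations of $G$, and let $b$ be a linear form on $\pi_1\otimes\cdots\otimes\pi_n$ invariant under an open subgroup $H$. For all $v_2\in\pi_2,\dots,v_n\in\pi_n$, the form $v\mapsto b(v\otimes v_2\otimes\cdots\otimes v_n)$ on $\pi_1$ is smooth.
\end{lemma}
\begin{proof}
It is invariant under the open subgroup of $H$ that fixes $v_2,\dots,v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\pi_1$ has finite length, and let $b$ be an $H$-invariant form. By Lemma~\ref{lem:partial} and Corollary~\ref{cor:finite-length}, $b$ kills every pure tensor whose first entry lies in the kernel of $\pi_1\to\pi_1^{\fd}$. This proves the second assertion. For the first, we may take $j=1$, and then $\pi_1^{\fd}=0$.
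\end{proof}

\begin{corollary}\label{cor:quasi-split}
Suppose that $G$ is quasi-split and that $\FF$ is algebraically closed. If $\pi_1,\dots,\pi_n$ are irreducible smooth representations of $G$, then
\[
 \dim_{\FF}\Hom_G(\pi_1\otimes\cdots\otimes\pi_n,\FF)=
 \begin{cases}
 1,&\text{if the $\pi_j$ are characters with trivial product},\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{corollary}
\begin{proof}
If the space is nonzero, each $\pi_j$ is finite-dimensional and trivial on $G^+$, by Lemma~\ref{lem:partial} and Corollary~\ref{cor:irreducible}. Since $G=MG^+$ and $M$ is a torus, each $\pi_j$ is a character. For characters the formula is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:partial}, condition (1) implies that the smooth dual $\pi^\vee$ is nonzero. Conversely, if $\pi^\vee\ne0$, then (1) holds with $n=2$ and $\pi_2=\pi^\vee$. So (1) is equivalent to $\pi^\vee\neq0$, and hence to $\Hom_I(\pi,\FF)\ne0$. A nonzero finitely generated torsion-free $A_J$-module has nonzero $\fm_J$-adic completion. Theorem~\ref{thm:compute} now shows that (1) and (2) are equivalent.

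If $r=1$, the representations $X_J$ are $\ind_{IZ_0}^G\zeta$ and the finite-dimensional representation $X_{\{1\}}$. It remains to note that a nonzero finite-dimensional quotient of $\pi$ makes $\pi^\vee$ nonzero.
\end{proof}

\begin{remark}
Let $G=\GL_2(F)$, with center $Z$, let $K=\GL_2(\mathcal O_F)$, and let $\FF=\overline{\FF}_p$. Then $X$ has a finite filtration whose quotients are of the form $\ind_{KZ}^G\sigma$ with $\sigma$ irreducible. Every nonzero subrepresentation of such a quotient has a nonzero smooth form. So a finitely generated $\pi$ with a central character occurs in a nonzero invariant multilinear form exactly when it has a one-dimensional quotient or a nonzero homomorphism to some $\ind_{KZ}^G\sigma$.
\end{remark}

\begin{remark}\label{rem:sharp}
Both hypotheses of Theorem~\ref{thm:criterion} are needed. Let $G$ be semisimple with $r=1$, choose $\alpha\in\Delta$, and put $y=1-z_\alpha$ and $\pi=X[y^{-1}]$. Since $y$ is a unit of $\hA_\emptyset$, the representation $\pi$ embeds in $\hA_\emptyset\otimes_AX\simeq\eta_\emptyset\hX$. So $\pi^\vee\ne0$. On the other hand,
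\[
 \Hom_G(\pi,X_J)=\varprojlim\bigl(\cdots\xrightarrow{\,y\,}X_J^I\xrightarrow{\,y\,}X_J^I\bigr)=0
\]
for both values of $J$, because $y$ kills $X_{\{1\}}$ and $\bigcap_ny^n\cH=0$. Thus finite generation cannot be omitted.

Now let $F^\times$ act on $\pi$, with $\varpi$ acting as $y$ and the units acting trivially. Then $\pi$ is a cyclic smooth representation of $G\times F^\times$ with nonzero smooth dual. For any $\zeta$, the representation $X_J$ of $G\times F^\times$ restricts to a finite direct sum of copies of the representation $X_J$ of $G$, so $\pi$ has no nonzero map to it. Thus the condition on the center cannot be omitted either.
\end{remark}

\begin{remark}\label{rem:ext}
Let $G=\GL_2(F)$. The Steinberg representation $\mathrm{St}=C^\infty(\mathbb P^1(F),\FF)/\FF$ is irreducible and infinite-dimensional \cite{BL94}. A $G$-invariant form on $C^\infty(\mathbb P^1(F),\FF)$ kills the characteristic function of every disc, since a disc is a disjoint union of translates of a smaller disc whose number is divisible by $p$. Hence the constants are not a direct summand, and $\Ext^1_G(\mathrm{St},\FF)\ne0$. So the vanishing in Theorem~\ref{thm:main} is specific to degree zero.
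\end{remark}

\end{document}
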